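\documentclass{amsart}
\usepackage{amssymb}

\parskip=\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\numberwithin{equation}{section}

\begin{document}
\title[A properly embedded Levi-flat cell]
{A properly embedded Levi-flat cell
which is a determining set for pluriharmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For every $n\ge 2$ we construct a properly embedded real analytic Levi-flat hypersurface in $\C^n$, diffeomorphic to $\R^{2n-1}$, which cuts the unit ball in a contractible determining set for pluriharmonic functions. The ball may be replaced by any smoothly bounded domain. We also show that a simply connected, smoothly bounded Stein compact in a real analytic Levi-flat hypersurface has a real analytic CR deformation whose interior is a determining set if and only if the leaf space of its interior is not Hausdorff.
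\end{abstract}

\maketitle

\section{The main results}
A real analytic hypersurface $M\subset\C^n$ is {\em Levi-flat} if it has the equation $\im z_n=0$ in suitable local holomorphic coordinates. The level sets of $z_n$ form its {\em Levi foliation}, and a {\em first integral} is a real function which is constant on the leaves. A real analytic first integral extends holomorphically to a neighborhood of $M$, and the imaginary part of the extension is a pluriharmonic function vanishing on $M$. A connected set $A$ is a {\em determining set} if no pluriharmonic function on a connected open neighborhood of $A$, other than zero, vanishes on $A$.

Forstneri\v c \cite{F2} found a real analytic Levi-flat hypersurface in a thin tube around $\R^2\subset\C^2$ which cuts a thin ellipsoid in a determining set diffeomorphic to the three-ball. He expected that the round ball carries a similar example. We prove this in every dimension and for every smoothly bounded domain, using a single hypersurface which is closed in the whole space and is itself diffeomorphic to a Euclidean space. We write $\D$ for the unit disc.

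\begin{theorem}
\label{main}
For every $n\ge 2$ there is a properly embedded, real analytic, Levi-flat hypersurface $M_0\subset\C^n$, diffeomorphic to $\R^{2n-1}$, whose leaves are closed and biholomorphic to $\D\times\C^{n-2}$, with the following property. For every bounded domain $B\subset\C^n$ with smooth boundary there is a holomorphic automorphism $\Psi$ of $\C^n$ such that $M=\Psi^{-1}(M_0)$ is transverse to $bB$ and $A=M\cap B$ satisfies:
\begin{itemize}
\item[(i)] $\overline A$ is polynomially convex and diffeomorphic to the closed ball in $\R^{2n-1}$.
\item[(ii)] Every real analytic first integral on $A$ is constant.
\item[(iii)] $A$ is a determining set.
\end{itemize}
\end{theorem}

In particular $\overline A$ has a Stein neighborhood basis and the holonomy is trivial, as in \cite{F2}. The Levi foliation of $M_0$ extends to a nonsingular holomorphic foliation of $\C^n$. If one does not ask for $M$ to be closed, an example in a round ball of $\C^2$ is given by a formula (remark \ref{explicit}). For Stein manifolds see remark \ref{stein}.

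The second theorem identifies the smooth CR types in which the phenomenon occurs. By a CR embedding we mean a smooth embedding which is holomorphic on the leaves.

\begin{theorem}
\label{dichotomy}
Let $A$ be a relatively compact, simply connected domain with smooth boundary in a real analytic Levi-flat hypersurface $M\subset\C^n$, $n\ge2$. Assume that $\overline A$ has a Stein neighborhood basis. The following are equivalent:
\begin{itemize}
\item[(a)] The space of Levi leaves of $A$ is not Hausdorff.
\item[(b)] Some CR embedding $A\to\C^n$ has as its image a real analytic hypersurface which is a determining set.
\item[(c)] The inclusion $\overline A\hookrightarrow\C^n$ is a $\cC^\infty$ limit of CR embeddings $j$ such that $j(\overline A)$ lies in a real analytic Levi-flat hypersurface and $j(A)$ satisfies {\rm (ii)} and {\rm (iii)}.
\end{itemize}
\end{theorem}

The Stein hypothesis is automatic when $A$ is cut out transversely by a bounded strongly pseudoconvex domain, by a theorem of Forstneri\v c and Laurent-Thi\'ebaut \cite[Corollary 1.3]{FL}. Finally, real analytic cannot be replaced by real algebraic in either theorem.

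\begin{proposition}
\label{algebraic}
A connected real analytic Levi-flat hypersurface in $\C^n$ is not a determining set if uncountably many of its leaves lie in complex algebraic hypersurfaces. This applies whenever it lies in a real algebraic hypersurface.
\end{proposition}

Before \cite{F2}, Barrett \cite[Theorem 3]{Ba} had constructed a compact real analytic Levi-flat hypersurface in a complex surface with trivial holonomy and no pluriharmonic defining function. In the positive direction, on compact subsets of a simply connected real analytic Levi-flat hypersurface there are smooth defining functions which are asymptotically pluriharmonic \cite{FL}. We know of no earlier strengthening of the theorem in \cite{F2}.

\section{A Levi-flat cone without analytic first integrals}
Fix an irrational number $\alpha\in(1,2)$. Let $(x,y)$ be complex coordinates on $\C^2$ and set
\[
	Z=x\,\partial_x-\alpha y\,\partial_y,\qquad \omega=\alpha\,\frac{dx}{x}+\frac{dy}{y}.
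\]
We also use the affine coordinates $z=x$, $w=x+y-1$, and we identify the $z$-plane with the line $\{w=0\}$. Put $z_*=\alpha/(1+\alpha)$. A {\em cell} is a manifold diffeomorphic to $\R^3$. The following model underlies theorem \ref{main}.

\begin{proposition}
\label{model}
There are $c\in(0,\frac12]$ and a closed, real analytic, Levi-flat hypersurface $N$ in the domain $U=\{|w|<c(1+|z|)\}$ with the following properties.
\begin{itemize}
\item[(a)] The leaves of $N$ are closed and tangent to $Z$, and $TN=\ker \im\omega$ where $xy\ne0$.
\item[(b)] $\Gamma=N\cap\{w=0\}$ is the union of the real axis and of a properly embedded smooth arc in $\{\re z>0\}$. These cross transversely at $z_*$, have no other common point, and are transverse to all large circles $|z|=R$. Along $\Gamma\setminus\{z_*\}$ the hypersurface $N$ is transverse to $\{w=0\}$. Near $z_*$ it has the equation $\im(z^\alpha w-\xi(z)^2)=0$, where $\xi$ is a local holomorphic coordinate centered at $z_*$.
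\item[(c)] If $0<r<c$ then $N$ is transverse to $\{|w|=r\}$ and $N\cap\{|w|<r\}$ is a cell.
\item[(d)] Every real analytic first integral on a connected neighborhood in $N$ of the segment $I=[0,1]\subset\Gamma$ is constant.
\item[(e)] For every $R>1$ the set $\Gamma_R=\Gamma\cap\{|z|\le R\}$ has a compact neighborhood $W\subset U$ such that $N\cap W$ is polynomially convex.
\end{itemize}
\end{proposition}

\begin{remark}
As in \cite{F2}, we complexify a foliation of a real plane, and the obstruction in (d) is the analytic continuation of a transition map to a singular point. The transition map $t\mapsto t^\alpha$ is among those proposed in \cite[\S2]{F2}. Here it is realized along a straight segment passing by a linear saddle, which makes the complexification explicit on a large domain.
\end{remark}

We recognize cells by the theorem of Brown and Stallings \cite[Lemma 3]{Mi}: a smooth manifold is diffeomorphic to $\R^m$ if each of its compact subsets lies in an open subset diffeomorphic to $\R^m$. It has the following consequence.

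\begin{lemma}
\label{engulf}
A three-manifold is a cell if each of its compact subsets can be moved into an open subset which is a cell by following finitely many smooth vector fields, defined on open subsets, for a finite time.
\end{lemma}

\begin{proof}
Cut off the vector fields outside the compact sets swept out by the motion. We obtain a diffeomorphism of the manifold taking the given compact set into a cell, so the set itself lies in a cell.
\end{proof}

\begin{proof}[Proof of proposition \ref{model}]
Let $\beta=\pi/(1+\alpha)\in(\pi/3,\pi/2)$ and $\kappa=\beta/4$. Define $\iota\colon\R^3\to\C^2$, in the coordinates $(x,y)$, and an open set $\Lambda\subset\R^3$ by
\begin{gather*}
	\iota(a,b,\theta)=(ae^{i\theta},\,be^{-i\alpha\theta}),\\
	\Lambda=\{\max(a,b)>0,\ |\theta|<\kappa\}\cup\{\min(a,b)>0,\ |\theta|<\beta+\kappa\}.
\end{gather*}
The map $\iota$ is an immersion where $(a,b)\ne0$, and it is proper on $\overline\Lambda$. On $\overline\Lambda$ we have $|\theta|\le\beta+\kappa$, and $|\theta|\le\kappa$ if $a<0$ or $b<0$. Since $\alpha(\beta+2\kappa)<\pi$, a nonzero value of $x$ determines $(a,\theta)$, and a nonzero value of $y$ determines $(b,\theta)$. Thus $\iota$ is injective on $\overline\Lambda\setminus\{a=b=0\}$. Hence $\iota(\Lambda)$ is a closed real analytic hypersurface in the complement of the closed real cone $E=\iota(\overline\Lambda\setminus\Lambda)$.

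We claim that $x+y\notin[0,\infty)$ on $E\setminus\{0\}$. Suppose that $x+y\in[0,\infty)$ at the image of $(a,b,\theta)\in\overline\Lambda$, where $(a,b)\ne0$. If $\theta=0$ then $a+b\ge0$, so the point is in $\Lambda$. If $\theta\ne0$ then $a\sin\theta=b\sin\alpha\theta$, so $(a,b)=\lambda(\sin\alpha|\theta|,\sin|\theta|)$, and $\lambda>0$ because $\max(a,b)\ge0$. Now $x+y=\lambda\sin((1+\alpha)|\theta|)\ge0$ forces $|\theta|\le\beta$, and again the point is in $\Lambda$. This proves the claim.

By homogeneity there is $c'>0$ such that $|w|\ge\operatorname{dist}(x+y,[0,\infty))\ge c'|(x,y)|$ on $E$. Therefore $1+|z|\le|w|+3|(x,y)|\le(1+3/c')|w|$ on $E$. Choose $c\in(0,\frac12]$ so small that $U\cap E=\emptyset$, and set $N=\iota(\Lambda)\cap U$.

The point $\iota(a,b,\theta)$ is the image of $(a,b)$ under the flow of $Z$ at time $i\theta$, and the flow at real times preserves $\R^2$. So $N$ is tangent to $Z$ and to $iZ$, and $Z\ne0$ on $U$. Hence $N$ is Levi-flat. Its leaves are the components of the level sets of $|a|^\alpha|b|$, and $\iota^*\omega=\alpha\,da/a+db/b$ is real. This gives (a).

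For $0<r\le c$ consider the convex sets
\[
	S_\theta=\{(a,b)\in\R^2\colon|ae^{i\theta}+be^{-i\alpha\theta}-1|<r\},\qquad|\theta|<\beta+\kappa.
\]
The slice $S_\theta\times\{\theta\}$ misses $b\Lambda$, so it is either contained in $\Lambda$ or disjoint from it. If $|\theta|=\beta$ then $x+y\in e^{i\theta}\R$, and $S_\theta$ is empty since $\sin\beta>r$. Otherwise $S_\theta$ contains the point
\[
	p(\theta)=\frac{(\sin\alpha\theta,\ \sin\theta)}{\sin(1+\alpha)\theta},\qquad p(0)=(z_*,1-z_*),
\]
at which $w=0$. Its coordinates are positive if $|\theta|<\beta$ and negative if $|\theta|>\beta$. Consequently
\begin{equation}
\label{slices}
	N\cap\{|w|<r\}=\iota\bigl(\{|\theta|<\beta,\ (a,b)\in S_\theta\}\bigr).
\end{equation}
Contracting each $S_\theta$ towards $p(\theta)$ moves any compact subset of this set into a thin solid cylinder around a compact arc of the graph of $p$. So \eqref{slices} is a cell by lemma \ref{engulf}. For fixed $|\theta|<\beta$ the function $|w|^2$ is a convex quadratic polynomial in $(a,b)$ with minimum zero, so it has no critical points where $w\ne0$. This proves (c).

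By \eqref{slices}, $\Gamma$ is the union of the real axis $(\theta=0)$ and of the arc
\[
	z(\theta)=e^{i\theta}\,\frac{\sin\alpha\theta}{\sin(1+\alpha)\theta},\qquad|\theta|<\beta .
\]
Here $z(0)=z_*$, $\arg z(\theta)=\theta$, and $z(\theta)$ has simple poles at $\pm\beta$. On $\{w=0\}$ we have $Zw=(1+\alpha)(z-z_*)$, which gives the transversality of $N$ to this line away from $z_*$. Consider, with principal branches, the functions
\[
	F=x^\alpha y,\qquad G=xy^{1/\alpha}.
\]
We have $F\circ\iota=a^\alpha b$ where $a>0$, and $G\circ\iota=ab^{1/\alpha}$ where $b>0$. Thus $\im F$ is a local defining function for $N$ along $\Gamma\setminus(-\infty,0]$, and $\im G$ is one along $(-\infty,1)$. The function $f(t)=t^\alpha(1-t)$ on $(0,1)$ has a single critical point, a nondegenerate maximum at $z_*$. Hence $f=f(z_*)-\xi^2$, where $\xi$ is a real analytic diffeomorphism of $(0,1)$ onto an interval symmetric about $0$. Since $F=f(z)+z^\alpha w$, we obtain (b).

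Let $u$ be a first integral as in (d), and let $h=u|_I$. Near $z_*$ the function $u$ is a function of $F$. So the real analytic involution $\sigma=\xi^{-1}\circ(-\xi)$ of $(0,1)$ satisfies $h\circ\sigma=h$ near $z_*$, and therefore on all of $(0,1)$. From $f\circ\sigma=f$ we get $1-\sigma(t)\sim t^\alpha$ as $t\downarrow0$. In particular $h(0)=h(1)$. If $h$ is not constant, let $k,l\ge1$ be the orders of vanishing of $h-h(0)$ at $0$ and at $1$. Then $h\circ\sigma=h$ gives $k=\alpha l$, which is impossible. So $h$ is constant. As $I\setminus\{z_*\}$ is transverse to the leaves, $u$ is constant on an open set, and (d) follows.

Near a point $t\in(0,1)$ we have $F=G^\alpha$, so $\im F=(\alpha G(t)^{\alpha-1}+o(1))\im G$. The function $G=f^{1/\alpha}$ increases on $(0,z_*)$. Choose $0<t_1<t_2<z_*$ and a number $\lambda$ with $\alpha G(t_1)^{\alpha-1}<\lambda<\alpha G(t_2)^{\alpha-1}$, and put
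\[
	\varphi=\begin{cases}
	\lambda|\im G| & \text{near } (-\infty,t_1],\\
	\max\{\lambda|\im G|,\,|\im F|\} & \text{near } [t_1,t_2],\\
	|\im F| & \text{near } \Gamma\setminus(-\infty,t_2).
	\end{cases}
\]
These definitions agree near $t_1$ and $t_2$. They give a continuous plurisubharmonic function $\varphi\ge0$ on a neighborhood of $\Gamma_R$ in $U$ which vanishes exactly on $N$. The set $\Gamma_R$ does not separate the plane, so it has a compact polynomially convex neighborhood $W$ in the domain of $\varphi$. The polynomial hull of $N\cap W$ lies in $W$. A function plurisubharmonic near a hull has the same maximum on the hull as on the set (apply \cite[Theorem 4.3.4]{Ho} in a pseudoconvex Runge neighborhood). Hence the hull lies in $\{\varphi=0\}$, which proves (e).
\end{proof}

\begin{remark}
\label{explicit}
Let $B=\{|x-1|^2+|y-1|^2<3/2\}$ and
\[
	M=\bigl\{(ae^{i\theta},be^{-i\alpha\theta})\colon(a,b)\in\R^2\setminus\{0\},\ |\theta|<\pi/(2\alpha)\bigr\}.
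\]
On this embedded Levi-flat hypersurface,
\[
	|x-1|^2+|y-1|^2=(a-\cos\theta)^2+(b-\cos\alpha\theta)^2+\sin^2\theta+\sin^2\alpha\theta .
\]
This function has a single critical point, a nondegenerate minimum, and it exceeds $3/2$ on $\overline M\setminus M$. So $M\cap\overline B$ is a closed three-ball. Since $I\subset B$ and $M$ agrees with $N$ near $I$, the set $M\cap B$ satisfies (ii), and also (iii) by lemma \ref{determining} below.
\end{remark}

\section{A Fatou--Bieberbach domain which meets the cone in a cell}
To obtain a closed hypersurface in $\C^2$ we place a copy of $\C^2$ inside $U$.

\begin{proposition}
\label{FB}
Given $R>0$, there are a domain $\Omega$ with
\[
	\{|z|\le R,\ |w|\le c/2\}\subset\Omega\subset U
\]
and a biholomorphic map $\Phi\colon\Omega\to\C^2$, which is a locally uniform limit on $\Omega$ of automorphisms of $\C^2$, such that $N\cap\Omega$ is a cell and its leaves are biholomorphic to $\D$.
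\end{proposition}

\begin{remark}
We use the push-out method of Dixon and Esterle \cite{DE}. Shears of high degree were used to control the shape of a Fatou--Bieberbach domain by Stens\o nes \cite{St} and Globevnik \cite{Gl}. What has to be added is control of the topology of the entire intersection with $N$.
\end{remark}

\begin{proof}
Let $(s,t)$ be the components of a polynomial automorphism of $\C^2$, let $r>0$, and let $T=\{|t|<r\}$. We call $(s,t,r)$ {\em admissible} if the following hold.
\begin{itemize}
\item[(A1)] For some $d\ge1$, $c_0\ne0$ and polynomials $a_j,b_j$ we have
\[
	z=c_0s^d+\sum_{j<d}a_j(t)s^j,\qquad w=\sum_{j<d}b_j(t)s^j .
\]
\item[(A2)] $\overline T\subset U$, $N$ is transverse to $bT$, and $N\cap T$ is a cell.
\end{itemize}
By proposition \ref{model}(c), the triple $(z,w,r)$ is admissible for $0<r<c$.

\begin{lemma}
\label{step}
Let $(s,t,r)$ be admissible. For every sufficiently large $r'$, and every integer $m$ which is sufficiently large depending on $r'$, the triple $(s',t',r')$ with
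\[
	s'=t,\qquad t'=s+(t/r)^m
\]
is admissible.
\end{lemma}

\begin{proof}
Let $e\ge1$ be an integer greater than the degrees of all $a_j,b_j$. For $m\ge e$ the substitution $s=t'-(s'/r)^m$, $t=s'$ gives (A1) with $md$ in place of $d$. It remains to verify (A2) for $T'=\{|t'|<r'\}$. We use one vector field for large $|s|$ and another for bounded $|s|$.

As $|s|\to\infty$ with $|t|\le2r|s|^{1/e}$, the quantities $a_j,b_j,ta_j',tb_j'$ are $o(|s|)$. Hence, uniformly in this region,
\[
	x\sim c_0s^d,\quad y\sim-c_0s^d,\quad w/z\to0,\quad
	\omega(s\partial_s)\to(1+\alpha)d,\quad \omega(t\partial_t)\to0 .
\]
Fix $\rho\ge1$ so large that $H=\{|s|\ge\rho,\ |t|\le2r|s|^{1/e}\}$ lies in $U\cap\{xy\ne0\}$ and that $\lambda=\omega(s\partial_s+m^{-1}t\partial_t)$ has positive real part on $H$ for every $m\ge1$. Let $V$ be the real vector field on $H$ given by
\[
	Vs=-\bar\lambda s,\qquad Vt=-\bar\lambda t/m .
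\]
Since $\omega(V)=-|\lambda|^2$ is real, $V$ is tangent to $N$. Moreover $Vt'=-\bar\lambda t'$. Thus
\begin{equation}
\label{V}
	V\log|s|=-\re\lambda<0,\qquad V|t'|^2=-2|t'|^2\re\lambda .
\end{equation}

By (A2) and compactness there are $\delta\in(0,r)$ and a smooth vector field $Y$ tangent to $N$ near
\[
	C=N\cap\{|s|\le\rho+2,\ r-\delta\le|t|\le r+\delta\}
\]
such that $\{|s|\le\rho+2,\ |t|\le r+\delta\}\subset U$, and $Y|t|=-1$ and $2\delta|Ys|<1$ on $C$. Since $N\cap T$ is a cell, there is a cell $D$, open and relatively compact in $N\cap T$, which contains
\[
	K_0=N\cap\{|s|\le\rho+2,\ |t|\le r-\delta/2\}.
\]
None of $\rho,\delta,Y,D$ depends on $r'$ or $m$. At the points of $C\cap bT'$ we have
\[
	\frac1m\,Y\log|t'|=\re\left(\frac{Ys}{mt'}+\Bigl(1-\frac{s}{t'}\Bigr)\frac{Yt}{t}\right)
	=-\frac1{|t|}+O\Bigl(\frac1{r'}\Bigr),
\]
uniformly in $m$. Take $r'>\max\{\rho+3,\ 1+\sup_D|s|\}$ so large that this is negative. Then $D\subset T'$ for every $m$. Next take $m\ge e$ with $(r'+\rho+2)^{1/m}<1+\delta/r$.

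On $\overline{T'}$ we have $|t|\le r(r'+|s|)^{1/m}$, and therefore
\[
	\overline{T'}\cap\{|s|\ge\rho\}\subset H,\qquad
	\overline{T'}\cap\{|s|\le\rho+2\}\subset\{|t|<r+\delta\}.
\]
In particular $\overline{T'}\subset U$. On $bT'\cap\{|s|\le\rho+2\}$ we also have $|t/r|^m\ge r'-\rho-2>1$, so the points of $N$ in this set belong to $C$. At each point of $N\cap bT'$, therefore, one of the fields $V,Y$ points strictly into $T'$. This proves transversality.

Let $K\subset N\cap T'$ be compact. Choose a smooth function $\chi$ with $\chi=0$ on $[0,\rho]$ and $\chi>0$ on $(\rho,\infty)$. By \eqref{V}, the forward flow of $\chi(|s|)V$ keeps $K$ in a compact subset of $N\cap T'$ and brings it into $\{|s|\le\rho+1\}$ in finite time. Next choose a smooth $0\le\chi_1\le1$ which vanishes on $[0,r-\delta]$ and equals $1$ on $[r-\delta/2,\infty)$, and follow $\chi_1(|t|)Y$ for time $2\delta$. During this motion $s$ changes by less than $1$, and no point leaves $T'$ because $Y$ points inward along $C\cap bT'$. At the end $|t|\le r-\delta/2$. So $K$ has been moved within $N\cap T'$ into $K_0\subset D$, and $N\cap T'$ is a cell by lemma \ref{engulf}.
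\end{proof}

We now construct admissible triples $(s_k,t_k,r_k)$ and compact polydiscs $P_k\subset T_k=\{|t_k|<r_k\}$, centered at the origin of the coordinates $(s_k,t_k)$. Start with $(s_0,t_0)=(z,w)$, $r_0\in(c/2,c)$ and $P_0=\{|z|\le R,\ |w|\le c/2\}$. Given the $k$-th data, choose a cell $D_k$, open and relatively compact in $N\cap T_k$, which contains $N\cap P_k$. Put $Q_k=P_k\cup\overline{D_k}\subset T_k$. Lemma \ref{step} gives an admissible triple with
\[
	s_{k+1}=t_k,\qquad t_{k+1}=s_k+(t_k/r_k)^{m_k},\qquad r_{k+1}>k+2+\sup_{Q_k}|s_k|,
\]
and we may take $m_k$ so large that $|t_k/r_k|^{m_k}<2^{-k}$ on $Q_k$. Then $Q_k\subset T_{k+1}$. Choose $P_{k+1}\subset T_{k+1}$ containing $Q_k$ in its interior, with both radii at least $k+1$.

Set $\Omega=\bigcup P_k\subset U$. Every compact subset of $N\cap\Omega$ lies in some $D_k\subset N\cap\Omega$, so $N\cap\Omega$ is a cell. Let $\Theta_k=(s_k,t_k)$ for even $k$ and $\Theta_k=(t_k,s_k)$ for odd $k$. These automorphisms have Jacobian $1$ with respect to $(z,w)$, and $|\Theta_{k+1}-\Theta_k|<2^{-k}$ on $P_k$. They converge locally uniformly on $\Omega$ to a map $\Phi$ with Jacobian $1$, which is injective by Hurwitz's theorem. Since $|\Phi-\Theta_k|\le2$ on $P_k$, Rouch\'e's theorem shows that $\Phi(P_k)$ contains the open polydisc of radius $k-2$ for $k>2$. Hence $\Phi(\Omega)=\C^2$.

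Every orbit of $Z$ lies on an injectively immersed entire curve, namely a coordinate axis or a curve $\zeta\mapsto(e^\zeta x,e^{-\alpha\zeta}y)$ with $xy\ne0$. A leaf of $N\cap\Omega$ is parametrized by a component of the preimage of $\Omega$ under such a curve. This component is simply connected by the maximum principle, since the $P_k$ are polynomially convex. It is not all of $\C$: on each of these curves one of the ratios $|x|/(1+|y|)$, $|y|/(1+|x|)$ is unbounded, so the curve leaves $U$. Thus the leaves are discs.
\end{proof}

\section{Proof of theorem 1.1}
The passage from (ii) to (iii) is the same as in \cite[\S3]{F2}.

\begin{lemma}
\label{determining}
A simply connected real analytic Levi-flat hypersurface $A\subset\C^n$ which satisfies {\rm (ii)} is a determining set.
\end{lemma}

\begin{proof}
Let $v$ be pluriharmonic near $A$ with $v|_A=0$. The restriction of $d^cv$ to $A$ is a closed real analytic form which vanishes on the leaves. It is therefore the differential of a real analytic first integral, and so it is zero. Thus $\partial v$ vanishes on $TA$, and hence at all points of $A$. Its coefficients are holomorphic, so $\partial v\equiv0$ and $v\equiv0$.
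\end{proof}

Fix $R>1$ so large that $\Gamma_R$ consists of four smooth arcs joining $z_*$ to the circle $|z|=R$ and meeting it transversely. Take $W$ from proposition \ref{model}(e) and $\Omega,\Phi$ from proposition \ref{FB}. Put $\widetilde N=N\times\C^{n-2}$, $\widetilde\Phi=\Phi\times\mathrm{id}_{\C^{n-2}}$ and
\[
	M_0=\Phi(N\cap\Omega)\times\C^{n-2}.
\]
This is a closed real analytic Levi-flat hypersurface in $\C^n$, diffeomorphic to $\R^{2n-1}$. Its leaves are closed and biholomorphic to $\D\times\C^{n-2}$, and they belong to the nonsingular foliation of $\C^n$ induced by $Z$.

Let $B$ be given. We apply the scaling method \cite{Pi} at a point of $\overline B$ farthest from the origin. After a complex affine change of the coordinates $\zeta=(\zeta_1,\zeta')$ this point is $0$ and
\[
	\overline B\subset\{|\zeta|^2\le\re\zeta_1\}.
\]
Near $0$ we have $B=\{\re\zeta_1>h(\im\zeta_1,\zeta')\}$, where $h$ vanishes to second order at $0$ and has a positive definite Hessian there. In particular
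\[
	K=\overline B\cap\{\re\zeta_1\le c_1\}
\]
is convex for some small $c_1>0$, which we fix. Let $q(\zeta')\ge|\zeta'|^2$ be the quadratic part of $h(0,\zeta')$, and let $L_\delta(\zeta)=(\zeta_1/\delta^2,\zeta'/\delta)$. The domains $B_\delta=L_\delta(B)$ all lie in $S=\{|\zeta'|^2\le\re\zeta_1\}$. As $\delta\to0$ they converge to $B_0=\{q(\zeta')<\re\zeta_1\}$, with $\cC^\infty$ convergence of defining functions on compact sets.

The map
\[
	\phi(\zeta)=(z,\eta)=\left(iR\,\frac{\zeta_1-1}{\zeta_1+1},\ \frac{\zeta'}{\zeta_1+1}\right)
\]
takes the half-space $\{\re\zeta_1>-1/2\}$ biholomorphically onto the product of a disc with $\C^{n-1}$. It maps $S$ into $\{|z|\le R,\ |\eta|\le1/2\}$, and $z\to iR$ as $\zeta\to\infty$ in $S$. Writing $z=iR\nu$, we find
\[
	\phi(B_0)=\{|z|^2/R^2+q_z(\eta)<1\},\qquad
	q_z(\eta)=|1-\nu|^2\,q\Bigl(\frac{2\eta}{1-\nu}\Bigr).
\]
The $q_z$ are positive definite real quadratic forms depending smoothly on $z\ne iR$. Set
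\[
	N_\epsilon=\{(z,\eta)\colon(z,\epsilon\eta_1)\in N\}.
\]
As $\epsilon\to0$, the part of $N_\epsilon$ in $\{|z|\le R,\ |\eta|\le1/2\}$ accumulates only on $\Gamma_R\times\C^{n-1}$. Since $iR\notin\Gamma$, the set $S\cap\phi^{-1}(N_\epsilon)$ is compact for small $\epsilon$.

\begin{lemma}
\label{ball}
For small $\epsilon>0$ the hypersurface $N_\epsilon$ is transverse to $\phi(bB_0)$, and $N_\epsilon\cap\phi(\overline B_0)$ is diffeomorphic to a closed ball.
\end{lemma}

\begin{proof}
Choose a smooth function $\tau(z)$ which is less than $1$ on $\{|z|<R\}$, equals $|z-z_*|^2$ near $z_*$, equals $|z|^2/R^2$ near and outside the circle $|z|=R$, and increases with positive derivative along each of the four arcs of $\Gamma_R\setminus\{z_*\}$. Then $\mu=(1-\tau)/(1-|z|^2/R^2)$ extends smoothly across the circle and is positive. The function
\[
	\sigma(z,\eta)=\tau(z)+\mu(z)q_z(\eta),\qquad z\ne iR,
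\]
satisfies $1-\sigma=\mu\,(1-|z|^2/R^2-q_z(\eta))$. So $\phi(\overline B_0)=\{\sigma\le1\}$, and $\sigma$ has a nondegenerate minimum at $(z_*,0)\in N_\epsilon$. By Morse theory it suffices to show that $\sigma|_{N_\epsilon}$ has no other critical point in the compact set $N_\epsilon\cap\{\sigma\le1\}$.

For $z$ near $z_*$ use the coordinates $\xi$ and $\tilde\eta=z^\alpha\eta$. By proposition \ref{model}(b), $N_\epsilon$ has the equation $\im(\epsilon\tilde\eta_1-\xi^2)=0$ there. It is thus invariant under the local flow $(e^t\xi,e^{2t}\tilde\eta)$. In these coordinates $\sigma=c_2|\xi|^2+O(|\xi|^3)+\tilde q_\xi(\tilde\eta)$, with $c_2>0$ and a smooth family of positive definite quadratic forms $\tilde q_\xi$. The derivative of $\sigma$ along the flow is
\[
	2c_2|\xi|^2+4\tilde q_\xi(\tilde\eta)+O(|\xi|^3+|\xi|\,|\tilde\eta|^2).
\]
This is positive for $(\xi,\tilde\eta)\ne0$ if $z$ lies in a small neighborhood of $z_*$, which does not depend on $\epsilon$.

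Outside this neighborhood, $N_\epsilon$ converges in the $\cC^1$ sense to $\Gamma\times\C^{n-1}$, because $N$ is transverse to $\{w=0\}$ there. A sequence of critical points with $\epsilon\to0$ would therefore accumulate at a critical point of $\sigma$ on $(\Gamma\setminus\{z_*\})\times\C^{n-1}$ with $|z|\le R$. At such a point $\eta=0$ and $\tau|_\Gamma$ is critical, which is impossible.
\end{proof}

Fix $\epsilon\in(0,c/2)$ as above, so small that $N\cap\{|z|\le R,\ |w|\le\epsilon\}$ lies in the interior of $W$. Let $\phi_\epsilon(\zeta)=(z,\epsilon\eta)\in\C^n$, where the first two components are read as $(z,w)$, and put $g=\phi_\epsilon\circ L_\delta$. Then $g(\overline B)\subset\Omega\times\C^{n-2}$. For small $\delta>0$ the following hold.
\begin{itemize}
\item[(1)] $g^{-1}(\widetilde N)$ is transverse to $bB$ and meets $\overline B$ in a closed ball.
\item[(2)] This ball lies in $\{\re\zeta_1<c_1\}$, and its image under $g$ lies in the interior of $W\times\C^{n-2}$.
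\item[(3)] $g(B)$ contains $I\times\{0\}$.
\end{itemize}
Indeed, $S\cap\phi_\epsilon^{-1}(\widetilde N)$ is a compact set independent of $\delta$, which gives (2). Near this set $B_\delta$ converges smoothly to $B_0$, so (1) follows from lemma \ref{ball} and the stability of regular compact sublevel sets. Finally, $\phi_\epsilon^{-1}(I\times\{0\})$ is a compact subset of $B_0$, which gives (3). Fix such a $\delta$. Since $\widetilde N$ is closed in a neighborhood of $g(\overline B)$, conditions (1)--(3) persist for all holomorphic maps which are uniformly close to $g$ on a fixed neighborhood of $\overline B$.

By the theorem of Anders\'en and Lempert \cite{AL}, a biholomorphic map of a convex domain in $\C^n$, $n\ge2$, onto a Runge domain is a locally uniform limit of automorphisms of $\C^n$. It applies to $g$ on the half-space $\{\re\zeta_1>-\delta^2/2\}\supset\overline B$, whose image is convex. The map $\widetilde\Phi$ is also a limit of automorphisms. Hence there is an automorphism $\Psi$ so close to $\widetilde\Phi\circ g$ near $\overline B$ that the injective entire map
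\[
	\hat g=\widetilde\Phi^{-1}\circ\Psi\colon\C^n\to\Omega\times\C^{n-2}
\]
satisfies (1)--(3). Let $M=\Psi^{-1}(M_0)=\hat g^{-1}(\widetilde N)$ and $A=M\cap B$.

By (1), $M$ is transverse to $bB$ and $\overline A$ is a closed ball. By (2),
\[
	\overline A=K\cap\hat g^{-1}\bigl((N\cap W)\times\C^{n-2}\bigr).
\]
Here $K$ is convex, $N\cap W$ is polynomially convex and $\hat g$ is entire, so $\overline A$ is polynomially convex. This is (i). Let $u$ be a real analytic first integral on $A$. By (3), $u\circ\hat g^{-1}$ is a first integral on a neighborhood of $I\times\{0\}$ in $\widetilde N$. It is locally independent of the last $n-2$ variables, so it is constant near $I\times\{0\}$ by proposition \ref{model}(d). Since $A$ is connected, $u$ is constant. This is (ii), and (iii) follows from lemma \ref{determining}. The proof of theorem \ref{main} is complete.

\begin{remark}
\label{stein}
Let $B$ be a smoothly bounded, relatively compact domain in a Stein manifold $X$ of dimension $n\ge2$. Then there is a closed real analytic Levi-flat hypersurface $M\subset X$, transverse to $bB$, for which (i)--(iii) hold with $\mathcal O(X)$-convexity in (i). We make no claim about the topology of $M$.

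To see this, embed $X$ properly in some $\C^m$ so that $0\in bB$ and $|\zeta|^2\le\re\zeta_1$ on $\overline B$. The differential of $\zeta_1$ does not vanish on $T_0X$, because the real part of a holomorphic quadratic form cannot be positive on a half-space. After a unitary change of the other coordinates, $\pi=(\zeta_1,\ldots,\zeta_n)$ is a chart on $X$ near $0$. For small $c_1$ the set $K$ and its hull lie in this chart, so the proof above applies to $\pi(\overline B)$. Take $M=(\Psi\circ\pi)^{-1}(M_0)$, after adding to $\Psi$ a small generic constant which makes $\Psi\circ\pi$ transverse to $M_0$.
\end{remark}

\section{Proof of theorem 1.2}
A real analytic foliation of codimension one on a simply connected manifold has no closed transversal (Haefliger \cite{Ha}). Consequently each transversal arc meets a leaf at most once, each leaf is closed and separates the manifold, and the leaf space is a real analytic one-manifold, possibly not Hausdorff (see \cite{HR} and \cite[\S\S4--5]{FL}). We shrink $M$ to a simply connected neighborhood of $\overline A$ and use these facts both in $M$ and in $A$.

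Clearly (c) implies (b). If (a) fails, the leaf space of any real analytic CR image of $A$ is a Hausdorff one-manifold which is separated by each of its points, hence is analytically diffeomorphic to $\R$. The projection onto it is a nonconstant real analytic first integral, so (b) fails. It remains to prove that (a) implies (c). We shall cut $\overline A$ along a leaf and glue the two pieces back by a slightly different map.

Let $L_1\ne L_2$ be leaves of $A$ which cannot be separated in the leaf space, and let $p_i\in L_i$. There are leaves $\Lambda_k$ of $A$ containing points which converge to $p_1$ and points which converge to $p_2$. A subsequence of the sets $\overline\Lambda_k$ converges in the Hausdorff metric to a continuum in $\overline A$. This continuum meets each flow box of $M$ in at most one plaque, since every $\overline\Lambda_k$ does. So $p_1$ and $p_2$ lie on one leaf of $M$. Using holonomy in $M$, choose real analytic transversals
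\[
	\ell_1,\ell_2\colon[-\delta,\delta]\to A,\qquad\ell_i(0)=p_i,
\]
such that $\ell_1(t)$ and $\ell_2(t)$ lie on one leaf of $M$ for every $t$. For large $k$ the leaf $\Lambda_k$ contains $\ell_1(t_+)$ and $\ell_2(t_+)$ for some $t_+\ne0$, and we may assume that $0<t_+<\delta$. Join these two points by a path $\lambda$ in $\Lambda_k$. The arc $\ell_2$ misses $L_1$, because it meets the leaf of $M$ containing $L_1$ only at $p_2$. Hence the connected set $\ell_1((0,\delta])\cup\lambda\cup\ell_2$ lies on one side of $L_1$ in $A$, while $\ell_1([-\delta,0))$ lies on the other side.

By Sard's theorem there is $t_0\in(-\delta,0)$ such that the leaf of $M$ through $\ell_1(t_0)$ is transverse to $bA$. Let $L$ be the leaf of $A$ through this point. Then $\overline L$ divides $\overline A$ into two parts. The negative part contains $\ell_1([-\delta,t_0))$, and the positive part contains $\ell_1((t_0,\delta])\cup\lambda\cup\ell_2$. Near $\overline L$ there is a holomorphic function $f$ with $df\ne0$ which is real on $M$ and satisfies $f(\ell_1(t))=t$ for $t$ near $t_0$. For small $\eta>0$ let $C$ be the collar of $\overline L$ in $\overline A$ on which $f\in J=[t_0-\eta,t_0+\eta]$. We may assume that $C$ misses $\lambda\cup\ell_2$ and that $J\subset(-\delta,0)$. Let $A_+$ and $A_-$ be the unions of $C$ with the positive and the negative part. Then
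\begin{equation}
\label{pair}
	A_+\cup A_-=\overline A,\qquad A_+\cap A_-=C,\qquad
	\overline{A_+\setminus A_-}\cap\overline{A_-\setminus A_+}=\emptyset .
\end{equation}
Cutting small Stein neighborhoods of $\overline A$ along two level sets of $\re f$ gives pseudoconvex neighborhoods shrinking to $C$. By Cartan's theorem B there is therefore a holomorphic vector field $X$ near $C$ with $Xf=1$. Denote its flow by $X^t$. Fix $t_1\in(-\delta,t_0-\eta)$, and for small $\epsilon>0$ put
\[
	\psi(t)=t+\epsilon e^{-1/(t-t_1)}\quad(\re t>t_1),\qquad
	\gamma(p)=X^{\psi(f(p))-f(p)}(p).
\]
The map $\gamma$ is biholomorphic on a fixed neighborhood of $C$, it tends to the identity as $\epsilon\to0$, and $f\circ\gamma=\psi\circ f$.

We use the splitting lemma of Forstneri\v c \cite[Theorem 4.1]{F1}. It states that if compact sets $A_\pm$ satisfy \eqref{pair} and their union has a Stein neighborhood basis, then every biholomorphic map $\gamma$ sufficiently close to the identity on a fixed neighborhood of $C$ can be written as $\gamma=g_+^{-1}\circ g_-$ near $C$. Here $g_\pm$ are biholomorphic on fixed neighborhoods of $A_\pm$, and they tend to the identity as $\gamma$ does.

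Choose a smooth function $\chi\colon\R\to[0,1]$ which equals $1$ for $t\le t_0-\eta/2$ and $0$ for $t\ge t_0+\eta/2$. Define $j=g_\pm$ near $A_\pm\setminus C$, and
\[
	j(p)=g_+\Bigl(X^{\chi(f(p))\,(\psi(f(p))-f(p))}(p)\Bigr)\qquad\text{for } p\in M\text{ near } C .
\]
These formulas agree at the two ends of the collar. They define a smooth map on a neighborhood of $\overline A$ in $M$ which is holomorphic on the leaves and tends to the inclusion in the $\cC^\infty$ topology as $\epsilon\to0$. So $j$ is a CR embedding for small $\epsilon$. The flow of $X$ at real times preserves $M$. Hence the image of $j$ is locally an open piece of $g_+(M)$ or $g_-(M)$, and it is a real analytic Levi-flat hypersurface.

Let $u$ be a real analytic first integral on $j(A)$, and put $h_i=u\circ j\circ\ell_i$. The function $h_2$ is real analytic on $[-\delta,\delta]$, and $h_1$ is real analytic off $[t_0-\eta/2,t_0+\eta/2]$. The holonomy along $\lambda$ gives $h_1=h_2$ near $t_+$, and hence on $(t_0+\eta/2,\delta]$. For small $\epsilon$ the function $u\circ g_+$ is a real analytic first integral on a fixed thin neighborhood of $\ell_1(J)$ in $M$. It equals $H\circ f$ for some $H$ real analytic near $J$, and
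\[
	h_1(t)=H\bigl(t+\chi(t)(\psi(t)-t)\bigr),\qquad t\in J .
\]
At the right end of $J$ this gives $H=h_2$. At the left end it then gives $h_1=h_2\circ\psi$. By analytic continuation this identity holds on $(t_1,t_0-\eta/2)$. Since $\psi(t)-t$ is flat at $t_1$, the functions $h_1$ and $h_2$ have the same Taylor series at $t_1$. Thus $h_2\circ\psi=h_2$ just to the right of $t_1$. As $\psi(t)>t$, Rolle's theorem yields zeros of $h_2'$ accumulating at $t_1$. So $h_2$ is constant, and $u$ is constant on an open set and therefore on $j(A)$. This is (ii), and (iii) follows from lemma \ref{determining}. Theorem \ref{dichotomy} is proved.

\section{Proof of proposition 1.3}
We map each leaf to its equation. The idea of obtaining a first integral from a map into a space of curves is classical; compare Brunella \cite{Br}.

Let $M$ be the hypersurface, and let $V_k$ be the space of holomorphic polynomials of degree at most $k$. Take a real analytic flow box of $M$, with transverse parameter $t$ and with holomorphically parametrized plaques. Let $G_k(t)$ be the Gram matrix of a basis of $V_k$ in $L^2$ of a fixed smaller polydisc in the plaque. It depends real analytically on $t$, and its kernel consists of the polynomials which vanish on the plaque.

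Countably many flow boxes cover $M$, so the hypothesis gives $\det G_k\equiv0$ for some $k$ in some box. Take $k$ minimal. Since $M$ is connected, $\det G_k\equiv0$ in every box, while $\det G_{k-1}$ has only isolated zeros. The ideal of polynomials vanishing on a plaque is principal when it is nonzero. So $\ker G_k(t)$ is a line for $t$ outside a discrete set. For generic $t$ this line is spanned by a fixed column of the adjugate matrix, and so it extends to a real analytic curve in $\mathbb P(V_k)$.

These curves define a real analytic map $M\to\mathbb P(V_k)$ which is constant on the leaves. It is not constant, because no nonzero holomorphic polynomial vanishes on $M$. Composing it with a suitable real analytic function on $\mathbb P(V_k)$ gives a nonconstant real analytic first integral. Hence $M$ is not a determining set.

Finally, suppose that a nonzero polynomial $P(z,\bar z)$ vanishes on $M$. By polarization, $P(z,\bar p)=0$ whenever $z$ and $p$ lie on the same plaque. The polynomial $P(\,\cdot\,,\bar p)$ is nonzero for $p$ outside a proper complex algebraic subset, and such a subset cannot contain an open piece of $M$. So uncountably many leaves lie in algebraic hypersurfaces. This proves proposition \ref{algebraic}.

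\end{document}
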